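\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\grad}{\nabla}
\newcommand{\f}{\varphi}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{{\bf Volume doubling, multiplicity, and the distance matrix}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider a Cayley graph of a finite group $G$ with doubling constant $c$. Lee and Makarychev bounded the multiplicity of its $k$th Laplacian eigenvalue in terms of $c$ and $k$, and proved similar bounds for other doubling graphs and manifolds. We give a short proof of all these bounds, with linear dependence on $k$. The multiplicity is at most $(k-1)\exp(O(\log^2 c))$ for a Cayley graph, and at most $(k-1)\exp(O(n^2))$ for a closed $n$-manifold of non-negative Ricci curvature.

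They deduced a finitary analog of a theorem of Gromov: $G$ has a representation of dimension $\exp(O(\log^2 c))$ with large image, and hence a normal subgroup of bounded index with a large cyclic quotient. We prove this directly, without the Laplacian. The representation is the lowest eigenspace of the distance matrix of the graph, and its dimension is at most $4c^6$.
\end{abstract}

\section{Introduction}

Fix a group $G$ and a finite symmetric set $S$ generating it. Joining each $x\in G$ to the elements $xs$, $s\in S$, gives the Cayley graph $\mathrm{Cay}(G;S)$. We write $\dist$ for its path metric and $B(R)$ for the closed ball of real radius $R$ around the identity $e$.

Gromov \cite{Gromov} showed that $G$ is virtually nilpotent whenever $|B(R)|$ grows at most polynomially. For infinite $G$, the crux is to find a finite-dimensional representation with infinite image, and from it a finite-index subgroup mapping onto $\mathbb Z$. Kleiner \cite{Kleiner}, building on Colding and Minicozzi \cite{CM}, found such a representation in a space of harmonic functions. Trevisan asked for a quantitative counterpart for finite groups, and Lee and Makarychev gave the following answer. (Our logarithms are to base $2$.)

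\begin{theorem}[{Lee and Makarychev \cite[Thm.~1.2]{LM}}]\label{thm:LM}
Suppose that $G$ is finite and non-trivial, and put $c=\max_{R>0}|B(2R)|/|B(R)|$. For some $k\leq\exp(O(\log^2 c))$, one can find
\begin{enumerate}
\item a representation $\rho:G\to GL(\mathbb R^k)$ with $|\rho(G)|\geq c^{-O(1)}|G|^{1/\log c}$, and
\item a normal subgroup $N$ of index $O(k)^{k^2}$ mapping onto $\mathbb Z_M$, where $M\geq c^{-O(1)}|G|^{1/(k\log c)}$.
\end{enumerate}
\end{theorem}

They derive it from their other main result \cite[Thm.~3.1]{LM}, a bound on the multiplicities of Laplacian eigenvalues on doubling graphs and manifolds. We give short proofs of both results, independent of each other, and each proof yields a stronger statement. For groups, the statement is as follows.

\begin{theorem}\label{thm:group}
Suppose that $G$ is finite and non-trivial. Let $D$ be the diameter of $\mathrm{Cay}(G;S)$, and put $\beta=2|G|/|B(D/8)|$. For some $h\leq\beta^2$, one can find
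\begin{enumerate}
\item a representation $\rho:G\to GL(\mathbb R^h)$ with $|\rho(G)|\geq D/\beta$, and
\item a normal subgroup $N$ of index at most $(15h)^{h^2}$ mapping onto $\mathbb Z_M$, where $M\geq D/(\beta\,[G:N])$.
\end{enumerate}
\end{theorem}

Since $\beta\leq 2c^3$, the dimension is polynomial in $c$. Theorem \ref{thm:LM} follows with $k\leq 16c^{12}$, as we check at the end of Section \ref{sec:groups}.

Later finitary versions of Gromov's theorem need weaker hypotheses but much more work. Shalom and Tao \cite{ST} made Kleiner's proof effective under a polynomial growth assumption. Breuillard and Tointon \cite{BT} obtained a cyclic quotient of diameter comparable to $D$, in a subgroup of bounded index, assuming only $D\geq(|G|/|S|)^{\varepsilon}$. They rely on the structure theory of approximate groups, and their constants are ineffective.

\subsection{The two arguments and their sources}

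For Theorem \ref{thm:group} we use the matrix $T=(\dist(x,y))_{x,y\in G}$. Two far-apart balls show that its least eigenvalue is at most $-D|G|/\beta$. The trace of $T^2$ leaves room for only $\beta^2$ eigenvalues of this size, so the corresponding eigenspace is a representation of small dimension. By the triangle inequality its members vary slowly along edges. They therefore take many values, and the image of the representation is large. Part (2) follows from Jordan's theorem on finite linear groups, as it does in \cite{LM}.

Finding representations in the eigenspaces of an invariant kernel is the method of Peter and Weyl. Playing a trace against a multiplicity is familiar from Sarnak and Xue \cite{SX} and Gowers \cite{Gowers}. Distance spectra of Cayley graphs have been studied for other purposes (see, e.g., \cite{BJST}), but we know of no earlier use of them in this problem.

\medskip
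\noindent
{\bf Multiplicity on graphs and manifolds.}
The proof in \cite{LM} first bounds the eigenvalue $\lambda_k$ in terms of the diameter. This takes padded random partitions and decay estimates for the measure of balls, or Cheng's comparison theorem \cite{Cheng}. We skip this step altogether. Instead we compare two radii, $r<R$, both proportional to $\lambda_k^{-1/2}$. The multiplicity of $\lambda_k$ is controlled by the number of $r$-balls needed to cover the space, while the number of $R$-balls needed is controlled by $k$. The ratio $R/r$ does not involve $\lambda_k$, so doubling finishes the proof. We also avoid the Poincar\'e inequalities for Cayley graphs \cite{Kleiner} and for manifolds \cite{Buser} that are quoted in \cite{LM}. Beyond the min-max principle, the only results used are Bochner's formula and the Bishop--Gromov inequality, both in the case of non-negative Ricci curvature.

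The two halves of this argument are known in various forms. Test functions on disjoint balls go back at least to Cheng \cite{Cheng}. Eigenvalue counts are compared with covering numbers, or with reciprocal volumes of balls, in \cite{CKP,BIK,Pesenson}. Closest to us are Lyons and Oveis Gharan \cite[Thm.~6.1]{LOG}, whose bound for vertex-transitive graphs contains the Cayley case of Lemma \ref{lem:fine} (see \cite{JL} for homogeneous manifolds), and Hassannezhad, Kokarev and Polterovich \cite{HKP}. The latter combine a Poincar\'e inequality with Cheng's theorem to bound the multiplicity by $C(n)k^n$ under non-negative Ricci curvature. Our contribution here is to arrange these ideas into one elementary argument that covers every case of \cite[Thm.~3.1]{LM}.

\section{Preliminaries}

\subsection{Conventions}

Constants implicit in $O(\cdot)$ are absolute. In a metric-measure space $(X,\dist,\mu)$, the closed ball of radius $r$ around $x$ is $B(x,r)$, and its measure is $V(x,r)$. The norm of $L^2(X,\mu)$ is $\|\cdot\|_2$. The ball average of a function $f$ is
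$$
A_rf(x)=\frac1{V(x,r)}\int_{B(x,r)}f\,d\mu .
$$

\subsection{The Laplacian, doubling, and a measure that counts balls}

We work in the two settings of \cite{LM}.
\begin{enumerate}
\item[({\sf G})] $X$ is a finite connected $d$-regular graph on at least two vertices, with its path metric and counting measure. Here $\Delta f(x)=f(x)-\frac1d\sum_{y\sim x}f(y)$ and $|\grad f(x)|^2=\frac1{2d}\sum_{y\sim x}(f(x)-f(y))^2$.
\item[({\sf M})] $X$ is a closed connected Riemannian $n$-manifold, with its distance and volume. Here $\Delta=-\operatorname{div}\grad$.
\end{enumerate}
List the eigenvalues of $\Delta$ with repetition as $0=\lambda_1<\lambda_2\leq\cdots$. In ({\sf G}) they are all at most $2$. Let $W_k$ be the eigenspace of $\lambda_k$, and let $m_k=\dim W_k$. Every $\f\in W_k$ satisfies $\int|\grad\f|^2\,d\mu=\lambda_k\|\f\|_2^2$. The min-max principle says that any $k$-dimensional space of Lipschitz functions contains some $f\neq0$ with $\int|\grad f|^2\,d\mu\geq\lambda_k\|f\|_2^2$.

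\medskip
\noindent
{\bf The constants $c$ and $P$.}
Let $c\geq2$ be such that $V(x,2r)\leq c\,V(x,r)$ for all $x\in X$ and $r>0$. For a Cayley graph, the choice $r=1/2$ shows that $d=|S|\leq c$. Under non-negative Ricci curvature, the Bishop--Gromov inequality \cite{Petersen} allows $c=2^n$.

A {\em Poincar\'e constant} is a number $P$, normalized so that $P\geq1$, for which
\begin{equation}\label{eq:poincare}
\int_{B(x,r)}\big(f-A_rf(x)\big)^2\,d\mu\leq Pr^2\int_{B(x,3r)}|\grad f|^2\,d\mu
\end{equation}
holds for all $x$, all $r>0$, and all functions $f$ (smooth, in setting ({\sf M})).

\medskip
\noindent
{\bf Counting balls.}
In place of covering numbers we use the measure
$$
d\nu_r(x)=\frac{d\mu(x)}{V(x,r)} .
$$
Its total mass $\nu_r(X)$ is non-increasing in $r$, and doubling says that $\nu_r(X)\leq c\,\nu_{2r}(X)$. Moreover, it gives each $r$-ball roughly unit mass.

\begin{fact}\label{fact:nu}
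For all $y\in X$ and $r>0$, we have $\nu_r(B(y,r))\geq1/c$ and $\nu_r(B(y,3r))\leq c^3$.
\end{fact}

\begin{proof}
If $x\in B(y,r)$, then $V(x,r)\leq V(y,2r)\leq c\,V(y,r)$. If $x\in B(y,3r)$, then $V(y,3r)\leq V(x,6r)\leq c^3\,V(x,r)$. Now integrate $1/V(x,r)$ over the ball in question.
\end{proof}

\section{Multiplicity from two scales}\label{sec:mult}

\begin{theorem}\label{thm:mult}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] In either setting, if $P$ is a Poincar\'e constant, then $m_k\leq(k-1)\,c^{O(\log P+\log c)}$.
\item[(b)] If $X$ is a Cayley graph, then $m_k\leq(k-1)\exp(O(\log^2c))$.
\item[(c)] If $X$ is a manifold of non-negative Ricci curvature, then $m_k\leq(k-1)\exp(O(n^2))$.
\end{enumerate}
\end{theorem}

The bounds in \cite[Thm.~3.1]{LM} are $c^{O(\log P+\log c)}$ for $k=2$ and $c^{O(\log P+c\log k)}$ for $k\geq3$ in case (a), $\exp(O(\log c)(\log c+\log k))$ in case (b), and $\exp(O(n^2+n\log k))$ in case (c). All of them follow from Theorem \ref{thm:mult}, because $k\leq c^{\log k}$.

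Write $\lambda=\lambda_k$, and set $K=2c^4P$, $K=8c$, or $K=25$ in cases (a), (b), (c), respectively. The two scales are
$$
R=3\sqrt{c/\lambda}\qquad\text{and}\qquad r=1/\sqrt{K\lambda}.
$$
We need one estimate at each of them.

\begin{lemma}\label{lem:coarse}
$\nu_R(X)\leq c^3(k-1)$.
\end{lemma}

\begin{lemma}\label{lem:fine}
$m_k\leq2c\,\nu_r(X)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $j=\lceil\log(R/r)\rceil=\lceil\log(3\sqrt{cK})\rceil$. Doubling the radius $j$ times,
$$
m_k\leq2c\,\nu_r(X)\leq2c^{j+1}\nu_R(X)\leq2c^{j+4}(k-1)\leq(k-1)\,c^{\,8+\frac12\log(cK)}.
$$
Substitute the value of $K$, and take $c=2^n$ in case (c).
\end{proof}

\subsection{The coarse scale}

\begin{proof}[Proof of Lemma \ref{lem:coarse}]
Suppose that there are $k$ points $x_1,\ldots,x_k$ at pairwise distances greater than $3R$. Put $f_i(x)=\max\{R-\dist(x,x_i),0\}$. This function is $1$-Lipschitz and vanishes outside $B(x_i,R)$, so
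$$
\int|\grad f_i|^2\,d\mu\leq V(x_i,R).
$$
(In ({\sf G}), at most $d\,V(x_i,R)$ edges meet the ball, and each contributes at most $1/d$.) On the other hand,
$$
\|f_i\|_2^2\geq\frac{R^2}4\,V(x_i,R/2)\geq\frac{R^2}{4c}\,V(x_i,R)=\frac9{4\lambda}\,V(x_i,R).
$$
The supports of the $f_i$ are more than $R$ apart. In ({\sf G}) we have $R\geq3$, so no edge joins two of them. Hence the $f_i$ are orthogonal both in $L^2$ and for the form $\int|\grad f|^2\,d\mu$. Every $f$ in their span therefore has $\int|\grad f|^2\,d\mu\leq\frac49\lambda\|f\|_2^2$, contrary to the min-max principle.

Thus a maximal set of points at pairwise distances greater than $3R$ has at most $k-1$ elements. The balls of radius $3R$ around them cover $X$, and each has $\nu_R$-measure at most $c^3$ by Fact \ref{fact:nu}.
\end{proof}

\subsection{The fine scale}

\begin{proof}[Proof of Lemma \ref{lem:fine} in cases (a) and (b)]
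Let $\f_1,\ldots,\f_{m_k}$ be an orthonormal basis of $W_k$. Bessel's inequality for the function $\one_{B(x,r)}/V(x,r)$ reads $\sum_i(A_r\f_i(x))^2\leq1/V(x,r)$. Integrating over $x$ gives
$$
\sum_{i=1}^{m_k}\|A_r\f_i\|_2^2\leq\nu_r(X).
$$
So it suffices to show that $\|A_r\f\|_2^2\geq1/(2c)$ for every unit vector $\f\in W_k$.

In case (a), inequality \eqref{eq:poincare} says that
$$
(A_r\f(x))^2\geq\frac1{V(x,r)}\left(\int_{B(x,r)}\f^2\,d\mu-Pr^2\int_{B(x,3r)}|\grad\f|^2\,d\mu\right).
$$
Integrate over $x$, exchange the order of integration, and apply Fact \ref{fact:nu}:
\begin{align*}
\|A_r\f\|_2^2&\geq\int\f(y)^2\,\nu_r(B(y,r))\,d\mu(y)-Pr^2\int|\grad\f(y)|^2\,\nu_r(B(y,3r))\,d\mu(y)\\
&\geq\frac1c-c^3Pr^2\lambda=\frac1{2c}.
\end{align*}

In case (b), we use the translation estimate of Coulhon and Saloff-Coste \cite{CSC}. Write $\f^g(x)=\f(xg)$. We have $\sum_{s\in S}\|\f-\f^s\|_2^2=2d\lambda\leq2c\lambda$, so each generator moves $\f$ by at most $\sqrt{2c\lambda}$. Translations are isometries of $L^2$, so each $g\in B(r)$ satisfies $\|\f-\f^g\|_2\leq r\sqrt{2c\lambda}=1/2$. Since $A_r\f$ is the average of these $\f^g$, we get $\|A_r\f\|_2^2\geq1/4\geq1/(2c)$.
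\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fine} in case (c)]
We begin with a gradient estimate in the manner of Li and Yau \cite{LY}. For $\f\in W_k$, Bochner's formula \cite{Petersen} and the product rule give
$$
-\tfrac12\Delta|\grad\f|^2=|\mathrm{Hess}\,\f|^2+\mathrm{Ric}(\grad\f,\grad\f)-\lambda|\grad\f|^2,
\qquad
-\tfrac12\Delta(\f^2)=|\grad\f|^2-\lambda\f^2 .
$$
Hence $u=|\grad\f|^2+2\lambda\f^2$ satisfies $-\frac12\Delta u\geq\lambda(|\grad\f|^2-2\lambda\f^2)$. At a maximum point of $u$ the left side is non-positive, so $u\leq4\lambda\f^2$ at that point. It follows that $|\grad\f|\leq2\sqrt\lambda\,\|\f\|_\infty$ everywhere.

Let $Z$ be a maximal set of points at pairwise distances greater than $2r$. Every point of $X$ lies within $2r$ of $Z$. If $\f$ vanishes on $Z$, then $\|\f\|_\infty\leq4r\sqrt\lambda\,\|\f\|_\infty=\frac45\|\f\|_\infty$, and so $\f=0$. Thus $m_k\leq|Z|$. The $r$-balls centered in $Z$ are disjoint, so $|Z|\leq c\,\nu_r(X)$ by Fact \ref{fact:nu}.
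\end{proof}

\section{Finite groups and the distance matrix}\label{sec:groups}

This section uses nothing from Section \ref{sec:mult}. Let $G$, $D$ and $\beta$ be as in Theorem \ref{thm:group}. Define a symmetric operator on real functions on $G$ by
$$
Tf(x)=\sum_{y\in G}\dist(x,y)f(y).
$$
Let $-\theta$ be its least eigenvalue, and let $W$ be the corresponding eigenspace.

\begin{theorem}\label{thm:distance}
The space $W$ has dimension at most $\beta^2$, and every non-zero $\f\in W$ takes at least $D/\beta$ distinct values.
\end{theorem}

\begin{proof}
Let $B=B(D/8)$, and pick $z$ with $\dist(e,z)=D$. Distances within $B$, or within $zB$, are at most $D/4$. Distances between the two sets are at least $3D/4$. So $\psi=\one_B-\one_{zB}$ has $\|\psi\|_2^2=2|B|$ and
$$
\langle T\psi,\psi\rangle\leq|B|^2\left(\frac D4+\frac D4-2\cdot\frac{3D}4\right)=-D|B|^2 .
$$
Therefore $\theta\geq D|B|/2=D|G|/\beta$. The first claim now follows from
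$$
\theta^2\dim W\leq\operatorname{tr}T^2=\sum_{x,y\in G}\dist(x,y)^2\leq D^2|G|^2 .
$$

For the second, scale $\f$ so that $\max\f=\|\f\|_\infty=1$. Constant functions are eigenvectors of $T$ with a positive eigenvalue, so $\f$ is orthogonal to them and takes a negative value. For adjacent vertices $x$ and $x'$, the triangle inequality gives
$$
|\f(x)-\f(x')|=\frac1\theta\,\Big|\sum_{y\in G}\big(\dist(x,y)-\dist(x',y)\big)\f(y)\Big|\leq\frac{|G|}\theta\leq\frac\beta D .
$$
Along a suitable path, then, $\f$ passes from $1$ to a negative number in steps of size at most $\beta/D$. It takes at least $D/\beta$ distinct values on the way.
\end{proof}

For the cyclic quotient we quote Jordan's theorem, with the bound of Frobenius. See \cite[\S36]{CR}, or \cite{Mueller} for a short proof of a sharper bound.

\begin{theorem}[Jordan]\label{thm:jordan}
Every finite subgroup of $GL_h(\mathbb C)$ has an abelian normal subgroup of index at most $(\sqrt{8h}+1)^{2h^2}\leq(15h)^{h^2}$.
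\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:group}]
The metric is left-invariant, so $[\rho(g)\f](x)=\f(g^{-1}x)$ defines a representation of $G$ on $W$, of dimension $h\leq\beta^2$. A function fixed by a subgroup $H$ is constant on the cosets $Hx$. Theorem \ref{thm:distance} therefore shows:
\begin{equation}\label{eq:index}
\text{if a subgroup $H$ fixes a non-zero vector of $W$, then $[G:H]\geq D/\beta$.}
\end{equation}
Taking $H=\ker\rho$ proves (1).

For (2), let $A$ be the abelian normal subgroup of $\rho(G)$ given by Theorem \ref{thm:jordan}, and let $N=\rho^{-1}(A)$. Then $N$ is normal in $G$, of index at most $(15h)^{h^2}$. The elements of $A$ have a common eigenvector $\f\in W\otimes\mathbb C$, on which $N$ acts by a character $\chi:N\to\mathbb C^\times$. The image $\chi(N)$ is cyclic, of order $M$, say. The kernel of $\chi$ has index $M\,[G:N]$ in $G$. It fixes the real and imaginary parts of $\f$, at least one of which is non-zero. By \eqref{eq:index}, $M\,[G:N]\geq D/\beta$.
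\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LM}]
We have $c\geq|B(1)|/|B(1/2)|\geq2$. Three doublings give $\beta\leq2c^3$, so $h\leq4c^6$. Halving the radius $D$ until it drops below $1$ gives $|G|\leq c^{1+\log D}=(2D)^{\log c}$. Hence
$$
|\rho(G)|\geq\frac D\beta\geq\frac{|G|^{1/\log c}}{4c^3}.
$$
Add trivial summands to $\rho$ until its dimension is $k=h^2\leq16c^{12}$. This proves (1). The index of $N$ is at most $(15h)^k\leq(15k)^{k^2}$, and
\[
M\geq M^{1/k}\geq\frac{(D/\beta)^{1/k}}{15h}\geq\frac{|G|^{1/(k\log c)}}{240\,c^9},
\]
which proves (2).
\end{proof}

\end{document}
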